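# How Many Reflows Are Needed? Optimal Worst-Case Straightening Rates for Rectified Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflow straightens a rectified flow (RF) by retraining it on its own endpoint pairs. Liu, Gong and Liu proved that the best of the first $K$ rounds has straightness defect $O(1/K)$, whereas experiments and solvable examples suggest that two or three rounds suffice. We prove that their rate is optimal in the standard setting of a Gaussian source, an independent initial coupling and exact velocity fields. For every $K$ and every $d\ge3$, there is a finitely supported target in the unit ball of $\mathbb R^d$ for which each of the first $K$ rounds has defect at least $c/K$, with $c$ universal. There is also such a target for which round $K$ itself has defect at least $c$. Both bounds hold however non-uniqueness in the ODEs is resolved. It follows that the worst-case number of rounds needed to reach tolerance $\delta$ is of order $\sqrt d/\delta$, and that no number of rounds fixed in advance guarantees approximate straightness.

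**Keywords:** rectified flow; reflow; flow matching; iteration complexity.

## 1 Introduction

Rectified flow, or flow matching [8, 9], generates samples by integrating an ODE from noise to data. A straight trajectory can be integrated in one Euler step, and reflow is the standard way of straightening trajectories. Each round requires training a new model, so the number of rounds is the basic measure of its cost.

**Rectified flows.** Given a coupling $(X_0,X_1)$, put
$$X_t=(1-t)X_0+tX_1,\qquad v_t(x)=\mathbb E[X_1-X_0\mid X_t=x].$$
The endpoints of the ODE $\dot Z_t=v_t(Z_t)$ form a new coupling with the same marginals. Reflow iterates this operation, starting from the independent coupling of $\mathcal N(0,I_d)$ and a target $\mu$.

The general guarantee is due to Liu, Gong and Liu [9, Theorem 3.7]: the straightness defects are summable, so the smallest of the first $K$ is $O(1/K)$. Much better behavior is observed in practice [7], and for several classes of targets the second flow is exactly straight [2, 12]. Pham, Roy, Rinaldo and Sarkar [10] recently found sharp thresholds for this phenomenon, together with targets whose second flow is not straight. They leave later rounds open and point to non-uniqueness of the ODEs as an obstacle. This leads to two questions.

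(i) From the independent Gaussian coupling, does reflow always straighten faster than $1/K$, for example exponentially?

(ii) Does a sufficiently large fixed number of rounds give a nearly straight flow for every bounded target?

Both answers are negative. Our contributions are as follows.

1. The $1/K$ rate is attained in every dimension $d\geq3$ (Theorem 3.1). We also determine the worst-case dependence on $d$ (Corollary 3.3).
2. The worst-case defect of the last iterate does not decay at all (Theorem 3.2).
3. We develop a way to follow arbitrarily many rounds without assuming uniqueness. A maximum principle confines the part of the dynamics that we cannot compute, and the remaining part reduces to one-dimensional sorting.

**Notation.** We write $\Gamma$ for the standard normal distribution function and $\Gamma'$ for its density. The constants $c,C>0$ may change from line to line.

## 2 Background and Preliminaries

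### 2.1 Rectification and straightness

**Definition 1.** A *rectification* of a coupling is a process $(Z_t)_{t\in[0,1]}$ with absolutely continuous paths such that $\mathrm{Law}(Z_t)=\mathrm{Law}(X_t)$ for all $t$ and, almost surely, $\dot Z_t=v_t(Z_t)$ for almost every $t$. A *reflow sequence* for $\mu$ starts from $\pi^{(0)}=\mathcal N(0,I_d)\otimes\mu$ and sets $\pi^{(k)}=\mathrm{Law}(Z_0^{(k)},Z_1^{(k)})$, where $Z^{(k)}$ is any rectification of $\pi^{(k-1)}$.

This is the weak rectification of Chambolle and Hertrich [4]. It exists for every square-integrable coupling, by the superposition principle [1, Theorem 8.2.1]. It is the usual RF whenever the ODE has a unique solution.

**Definition 2.** The *coupling defect* and the *trajectory defect* of round $k$ are
$$S^{(k)}=\int_0^1\mathbb E_{\pi^{(k)}}\|X_1-X_0-v_t(X_t)\|^2dt,\qquad T^{(k)}=\int_0^1\mathbb E\|Z_1^{(k)}-Z_0^{(k)}-\dot Z^{(k)}_t\|^2dt .$$

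The first is the approximate straightness of [10]. The second is the straightness measure of [9]. As shown in [9], two applications of Pythagoras' identity give that round $k$ lowers $\mathbb E\|X_1-X_0\|^2$ by exactly $S^{(k-1)}+T^{(k)}$. The total decrease after any number of rounds is $2\mathbb E\langle Z_0,Z_1\rangle$. Hence, for targets in the unit ball,
$$\sum_{k\ge1}\big(S^{(k-1)}+T^{(k)}\big)\le2\sqrt d.\tag{2.1}$$

### 2.2 A change of time

Put $s=t/(1-t)$, $Y_s=X_0+sX_1$ and $h_s=(1+s)Z_t$. We call $s\mapsto Y_s$ a *chord*, with *source* $X_0$ and *label* $X_1$. We call $s\mapsto h_s$ a *path*.

**Lemma 2.1.** We have $\mathrm{Law}(h_s)=\mathrm{Law}(Y_s)$, $h_s'=\mathbb E[X_1\mid Y_s=h_s]$ and $h_s/s\to Z_1$. The defects of the coupling and of its rectification are
$$S=\int_0^\infty\mathbb E\|X_1-\mathbb E[X_1\mid Y_s]\|^2ds,\qquad T=\int_0^\infty\mathbb E\|h_s'-Z_1\|^2ds .$$

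In particular, multiplying the target by $c>0$ multiplies both defects by $c$.

**Related work.** In dimension one, a single rectification gives the monotone coupling [6, 9]. Exponential convergence is known, under regularity assumptions, for the gradient-constrained variant of reflow [12]. Chambolle and Hertrich [4] study limit points of reflow combined with minibatch optimal transport. We know of no earlier lower bound on the rate of ordinary reflow.

Several ingredients below have precedents. Reversing a direction by composing non-commuting stretches is the mechanism of [10]. Openness and late-time capture of semi-discrete cells are due to Pierret et al. [11]. Separation of scales produces triangular maps in optimal transport [3], and chains of gadgets are the classical route to lower bounds for 2-Opt [5].

## 3 Worst-case rates for reflow

**Theorem 3.1 (Best iterate).** There is a universal $c>0$ with the following property. For every $d\ge3$ and $K\ge1$, there is a finitely supported $\mu$ in the unit ball of $\mathbb R^d$ such that every reflow sequence for $\mu$ satisfies
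$$S^{(k)}\ge \frac cK\quad\text{and}\quad T^{(k)}\ge\frac cK,\qquad k=1,\dots,K .$$

**Theorem 3.2 (Last iterate).** There is a universal $c>0$ with the following property. For every $d\ge3$ and $K\ge1$, there is a finitely supported $\mu$ in the unit ball of $\mathbb R^d$ such that every reflow sequence for $\mu$ satisfies $S^{(K)}\ge c$ if $K$ is even, and $T^{(K)}\ge c$ if $K$ is odd.

Combining these results with (2.1) determines the worst case up to universal constants.

**Corollary 3.3.** Let $d\ge3$, and take suprema over all targets in the unit ball and all their reflow sequences. Then
$$\sup\min_{1\le k\le K}S^{(k)}\asymp\sup\min_{1\le k\le K}T^{(k)}\asymp\frac{\sqrt d}K,\qquad\sup\big(S^{(K)}+T^{(K)}\big)\asymp\sqrt d .$$
For $0<\delta\le c\sqrt d$, the first round with $S^{(k)}\le\delta$, or with $T^{(k)}\le\delta$, is of order $\sqrt d/\delta$ in the worst case.

Thus a uniform guarantee requires a rule that monitors the defect, such as the one proposed in [10]. Even with exact estimates, such a rule can need order $\sqrt d/\delta$ rounds.

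## 4 The construction

This section is an informal guide. The proofs are in the Appendix.

**Storing crossings.** We first fix a planar target with two atoms whose cells are in the wrong order along a line. Chords from these cells cross, and resolving the crossing lowers the cost by a constant. We mark four small sets on this line, called *rails*.

**Programming the first round.** Next we add a vertical coordinate. Its conditional laws agree at macroscopic scales but differ at a fine scale. The first rectification then produces any prescribed monotone vertical pattern over each rail. We choose the patterns so that chords from different rails pass each other at different heights, except for one pair.

**A chain reaction.** Resolving that crossing relabels a small lens-shaped set. The new chords of the lens hit a second rail, and the lens is relabeled again. It then moves up one level and hits the first rail. The shape of the lens is preserved exactly. With $K$ levels, each round therefore involves a fraction of order $1/K$ of the mass.

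**Amplification.** For Theorem 3.2, the levels grow geometrically, so the last one holds a constant fraction of the mass. It is filled with a fine comb. The passing lens shifts all teeth of the comb at once, and they all collide with the fourth rail in the next round.

## 5 Conclusion

The $1/K$ guarantee for reflow cannot be improved without further assumptions, and it cannot be upgraded to a uniform guarantee for the last iterate. The fast straightening seen in practice must therefore come from properties of the data or of the learned model.

Our targets are finitely supported and depend on $K$, and the constant $c$ is very small. We do not settle dimension two, targets with smooth densities, or the slowest possible decay for one fixed target.

## Appendix

## A Elementary estimates

**Proof of Lemma 2.1.** The first three claims follow by substitution. The formula for $S$ follows from $X_1-X_0=(X_1-X_t)/(1-t)$ and $ds=dt/(1-t)^2$.

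With $e_s=h_s-Z_0-sZ_1$, the integrand of $T$ becomes
$$(1+s)^{-2}\|(1+s)e_s'-e_s\|^2=\|e_s'\|^2-\big(\|e_s\|^2/(1+s)\big)' .$$
The boundary term vanishes at $0$. It also vanishes at infinity, because $\dot Z\in L^2[0,1]$. ∎

**Lemma A.1.** Let the target be finitely supported. Every rectification satisfies the following.

(a) For $p\ge1$ and $s_1>0$, $\big\|\sup_{s\ge s_1}\|h_s/s-Z_1\|\big\|_{L^p}\le\|X_0\|_{L^p}/s_1$.

(b) Let $y$ be the last coordinate, and let $\Sigma=\{y=c_0+c_1s\}$, where $c_1$ is not the last coordinate of an atom. The probability that a path changes side of $\Sigma$ during $[s_1,\infty)$ is at most the probability that a chord does. In particular, the probability that a chord crosses $\Sigma$ is non-increasing along a reflow sequence.

*Proof.* For (a), integrate $(h_s/s)'=-s^{-2}\mathbb E[X_0\mid Y_s=h_s]$ and use Minkowski's and Jensen's inequalities.

For (b), let $\chi$ be a smooth increasing approximation of the unit step. By Jensen's inequality, the expected total variation of $\chi(y-c_0-c_1s)$ along paths is at most that along chords. Along a chord this function is monotone. Let $\chi$ tend to the step and apply Fatou's lemma. ∎

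## B The planar target

Let $\nu$ be finitely supported in $\mathbb R^2$. Its first rectification is the flow $h_s(z)$ of the smooth posterior mean $\bar a(s,\cdot)$. The Jacobian of $\bar a$ is $s$ times the posterior covariance. The *cell* of an atom $a$ is $C_a=\{z:h_s(z)/s\to a\}$. The cells cover almost every point.

Let $3r_*$ be the smallest distance between atoms. Comparing Gaussian densities gives the following estimate:
$$\text{on }\{\|h-sa\|\le r_*s\},\text{ the other atoms have posterior probability at most }Ce^{-cs^2}.\tag{B.1}$$

**Lemma B.1.** Each $C_a$ is open. On it, the *residual* $\Phi(z)=\lim_{s\to\infty}(h_s(z)-sa)$ is an injective $C^1$ map with invertible derivative.

*Proof.* In the cone (B.1), both $\bar a-a$ and its Jacobian are $O(e^{-cs^2})$. If $z\in C_a$, then $\|h_s(z)-sa\|<r_*s/2$ at some large time. This path and all nearby paths then remain in the cone. Their residuals and Jacobians converge locally uniformly, and the limiting Jacobians are invertible.

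Any two paths from $C_a$ eventually lie in the cone, whose sections are convex. Gronwall's inequality then bounds their distance below. ∎

To *split* an atom $a$, choose an orthonormal frame and partition each axis into finitely many intervals. Let $\xi=(\xi_1,\xi_2)$ list the ranks of the intervals containing the coordinates of a standard Gaussian vector. Replace $a$ by $a+\varepsilon\xi$, keeping its total mass. The new atoms are indexed by the boxes of the grid. Several atoms may be split at once, and an unsplit atom has a single box.

On each box, let $\Psi$ be the coordinatewise increasing map taking the conditioned Gaussian to the standard Gaussian.

**Lemma B.2.** Along any sequence $\varepsilon\to0$, almost every $z\in C_a$ eventually belongs to the cell of the atom whose box contains $\Phi(z)$. Its new residual converges to $\Psi(\Phi(z))$.

*Proof.* The new flow converges to the old one on bounded time intervals. Estimate (B.1) holds, uniformly in small $\varepsilon$, for the atoms not descending from $a$. Hence the new path from $z$ stays in the cone after a large time $s_1$ that does not depend on $\varepsilon$.

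Let $g_s$ be the $i$th coordinate of $h_s-sa$, and put $G(s,g)=\mathbb E\,\Gamma(g-s\varepsilon\xi_i)$. The coordinates of $\xi$ are independent. So, up to an error $O(e^{-cs^2})$, the derivative $g_s'$ equals the one-dimensional posterior mean $-\partial_sG/\partial_gG$. Since $\partial_gG\le1$, the quantity $G(s,g_s)$ changes by $O(e^{-cs_1^2})$ after time $s_1$.

Letting $\varepsilon\to0$ and then $s_1\to\infty$ shows that $\lim_sG(s,g_s)$ converges to $\Gamma(\Phi_i(z))$. On the other hand, if the final rank is $l$ and the new residual is $\Phi^\varepsilon$, then
$$\lim_sG(s,g_s)=\mathbb P(\xi_i<l)+\mathbb P(\xi_i=l)\,\Gamma(\Phi_i^\varepsilon(z)).$$
Both claims follow whenever $\Phi(z)$ is interior to a box, which holds almost everywhere by Lemma B.1. ∎

**Lemma B.3.** There is a finitely supported $\nu$ with atoms $a_+\neq a_-$ and cells $C_+,C_-$ such that, for $e=a_+-a_-$ and some point $p$,
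$$p-e\in C_+,\qquad p\in C_+,\qquad p+e\in C_- .$$

*Proof.* Let $e_0,e_1,e_2$ be unit vectors at mutual angles of $120^\circ$. Start from the point mass at $0$, whose residual is the identity. Make three splits:

1. Split it along $e_1$ into three intervals, the middle one symmetric and of probability $1/10$.
2. Split the middle atom along $e_2$ in the same way.
3. Split the new middle atom along $e_0$ at $0$, obtaining $a_\pm$.

Take the three splitting parameters successively small. By Lemma B.2, near the origin $C_\pm$ are arbitrarily close in measure to $\{\pm\langle\Xi,e_0\rangle>0\}$, where $\Xi$ is the composition of the first two maps $\Psi$. We have $\Xi(0)=0$ and $D\Xi(0)=(I+9e_2e_2^\top)(I+9e_1e_1^\top)$. Therefore
$$\langle D\Xi(0)e_0,e_0\rangle=1+\tfrac92-\tfrac{81}8<0 .$$
For small $d_0>0$, the function $\langle\Xi,e_0\rangle$ is thus positive at $-\frac32d_0e_0$ and $-\frac12d_0e_0$, and negative at $\frac12d_0e_0$. So a set of points $p$ of positive measure satisfies the claim with $e=d_0e_0$.

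Finally, $a_+-a_-$ is a positive multiple of $e_0$. Rescaling $\nu$ makes it equal to $d_0e_0$ and does not change the cells. ∎

**Coordinates.** Fix this $\nu$. Apply a similarity and measure velocities relative to $a_-$. We obtain coordinates $z=(x,w)$ in which $a_+=(1,0)$, $a_-=(0,0)$, and the three points of Lemma B.3 are the *centers* $(-1,0)$, $(0,0)$, $(1,0)$. This changes the defects only by a fixed factor.

Let $\gamma$ be the source density in these coordinates. Let $D\ge1$ strictly bound the norms of all atoms. Fix $r_0<1/10$ such that the closed discs of radius $4r_0$ about the centers lie in their respective cells.

**Rails.** For small $r>0$, consider the following segments of the line $w=0$:
$$I:[-1-r,-1+r],\qquad M:[-r,0],\qquad B:[1-3r,1-2r],\qquad J:[1-r,1+r].$$
Choose a frame for each of $a_\pm$ so that both coordinates of $\Phi$ have nonzero $x$-derivative at the relevant centers. For $a_+$, require also that both coordinates take different values at its two centers. Generic frames have these properties.

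For each segment, take the smallest box containing its image under $\Phi$. For small $r$, the two boxes belonging to the same atom have disjoint projections on both axes. They are therefore boxes of one grid.

Split $a_\pm$ along these grids and call the resulting target $\nu^\varepsilon$. As $\varepsilon\to0$, its cells converge in measure to a fixed *limit partition*. Four members of this partition are the preimages of the four boxes. We call them the *rails* $I,M,B,J$. Each rail corresponds to a single atom of $\nu^\varepsilon$.

By Lemma B.1, for small $r$ each rail lies within $r_0$ of its center. Both coordinates of $\Phi$ are strictly monotone in $x$ there. Hence the slices of the rails at small $w$ are intervals, whose endpoints converge to those above as $w\to0$.

The remainder of $C_\pm$ is called the *moat of $a_\pm$*.

## C The three-dimensional target

### C.1 Constants and the lens

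Fix $r$ small enough for Appendix B and for the absolute error terms in Lemma E.3. Put $\tau=r/100$. Choose $o>0$ such that $4o\cdot\max\gamma/\min\gamma<\tau$, where the extrema are over the three discs.

Choose $w_0>0$ so that, for $|w|<w_0$, the endpoints of all rail slices are within $o/8$ of their values at $w=0$. We call these values of $w$ *good*.

For good $w$, let $x_M$ be the right endpoint of the slice of $M$, and $x_J$ the left endpoint of the slice of $J$. Put
$$\Delta=\frac{1+\tau-o}{1-r},\qquad\omega_-=\Delta x_J-1-\tau,\qquad\omega_+=\Delta x_M .$$
Then $\omega_+-\omega_-\in[o/2,2o]$. For $\omega_-/\Delta<x<x_M$, define $\theta(x)\in(0,2o)$ as the unique solution of
$$\int_{x-\theta/\Delta}^{x}\gamma(x',w)\,dx'=\int_{x_J}^{x_J+(\Delta x-\theta-\omega_-)/\Delta}\gamma(x',w)\,dx' .\tag{C.1}$$
Set $\theta=0$ for other $x$. Fix $\theta_*>0$ such that $\{(x,w):\theta\ge\theta_*\}$ has positive area.

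Finally, choose $\lambda\ge20/\tau$ so large that $\kappa:=4D/\lambda\le r_0/2$. Put $s_0=2/\lambda$, so that $s_0<r/2$. None of these constants depends on $K$.

### C.2 Vertical patterns

The construction has two parameters, an integer $N\ge1$ and $\eta\in\{0,\tau/10\}$. For $n\in\mathbb Z$, define
$$q_n=(1+\eta)^{\max(n,0)},\qquad U_0=0,\qquad U_n-U_{n-1}=\tau q_n,\qquad V_n=4U_n/\tau .$$
Let $\mathcal U=(-4,U_{N+1})$, let $\ell$ be its length, and put $\Lambda=\lambda\ell$.

To each atom $i$ of $\nu^\varepsilon$ we assign a non-decreasing step function $F_i$ on $\mathcal U$. It gives a vertical velocity $v$ as a function of the height $u$. We write labels on the rails as $(\sigma,v)$, where $\sigma\in\{0,1\}$ is the limiting $x$-velocity.

| Rail | Heights of cell $n$, intersected with $\mathcal U$ | Label |
|---|---|---|
| $M$ | $(U_{n-1},\,U_n)$ | $m_n=(1,V_n)$ |
| $I$ | $(U_{n-1}-3q_{n-1},\,U_n-3q_n)$ | $\alpha_n=(1,V_n+q_n)$ |
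| $J$ | $(U_{n-1}-q_{n-1},\,U_n-q_n)$ | $\beta_n=(0,V_n+2q_n)$ |

Before truncation, cell $n$ has thickness at least $0.7\tau q_n$. We make two modifications on $M$.

- Cell $0$ carries $m_0=(1,2-\Delta)$.
- Cell $N$ is divided into $H=\lfloor q_N\rfloor$ *teeth* of equal thickness $\tau'\in[\tau,2\tau)$. Tooth $i$ carries $(1,V_N+10\tau i)$.

Rail $B$ also has $H$ teeth. Its tooth $i$ lies at the heights of $M$-tooth $i$ lowered by $\tau'$, and carries $(0,V_N+10\tau i-\theta_*/10)$. Below its teeth $B$ carries $(0,-\Lambda)$, and above them $(0,\Lambda)$.

Labels on rails are called *active*. Their vertical velocities are distinct. Apart from $\pm\Lambda$, they satisfy $|v|\le10\ell/\tau\le\Lambda/2$. Indeed, $q_n\le1+U_n/10$ for $n\ge0$, so a cell $n\geq 1$ that meets $\mathcal U$ has $0.7U_{n-1}\le\ell$.

For the remaining atoms, $F_i$ is constant. It equals $2\Lambda$ on the moat of $a_+$, $3\Lambda$ on the moat of $a_-$, and $4\Lambda$ elsewhere. The labels thus form four *groups*, separated by vertical velocity gaps of at least $\Lambda$.

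### C.3 Embedding the patterns

Let $\zeta>0$ be small. For each $y_*\in2\ell\zeta\mathbb Z\cap[-1,1]$, define
$$Q_i\big(y_*\pm\zeta(u+4)\big)=7\lambda y_*\pm\zeta\big(F_i(u)+2\Lambda\big),\qquad u\in\mathcal U .$$
On the two remaining half-lines, set $Q_i=\pm14\lambda$. Since $F_i+2\Lambda\in[\Lambda,6\Lambda]$, each $Q_i$ is non-decreasing. If $\nu^\varepsilon=\sum_ip_i\delta_{a^i}$, our target is
$$\mu=\sum_ip_i\,\delta_{a^i}\otimes(Q_i)_\#\mathcal N(0,1).$$
Its support is finite and bounded uniformly in $N$, $\eta$ and small $\varepsilon,\zeta$. The *ideal label* of a source $(z,y)$ is $(a^i,Q_i(y))$, where $i$ is the member of the limit partition containing $z$.

A *block* is a slab $y_*<y<y_*+\ell\zeta$. Its two *boundary planes* in space-time are
$$y=y_*+7\lambda y_*s,\qquad y=y_*+\ell\zeta+(7\lambda y_*+7\Lambda\zeta)s .$$
No chord with an ideal label crosses them. Under $\pi^{(1)}$, call a chord *faulty* for a block if it crosses one of these planes, or if it starts in the block with a non-ideal label.

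**Lemma C.1.** Fix $N$ and $\eta$. The sum over all blocks of the probability of a faulty chord tends to $0$ as $\zeta\to0$ and then $\varepsilon\to0$.

*Proof.* In this proof, constants may depend on $N$, $\eta$ and $\varepsilon$. Let $W_i=Q_i(G)$ with $G$ standard normal, and put
$$G_i(s,y)=\mathbb E\,\Gamma(y-sW_i),\qquad g_i=\partial_yG_i,\qquad\phi_i=-\partial_sG_i .$$
We can write $W_i=W+\zeta\Theta_i$, where $W$ does not depend on $i$ and $\Theta_i$ is bounded. The odd symmetry about each $y_*$ gives $\mathbb E[\Theta_i\mid W]=O(\zeta)$. Taylor's formula then yields, uniformly in $s\geq0$,
$$\|g_i-g_l\|_{L^1(dy)}+\|\phi_i-\phi_l\|_{L^1(dy)}=O\big(\zeta^2(1+s)^2\big).\tag{C.2}$$

Let $A_l(s,\cdot)$ be $p_l$ times the planar source density translated by $sa^l$. The first rectification $(z_s,y_s)$ has density $\sum_lA_lg_l$ and velocity
$$\Big(\sum_lA_lg_la^l,\ \sum_lA_l\phi_l\Big)\Big/\sum_lA_lg_l .$$

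*Step 1: The planar label.* Let $\bar a$ be the posterior mean for $\nu^\varepsilon$. Since $\sum_lA_l(a^l-\bar a)=0$, estimate (C.2) gives
$$\mathbb E\|z_s'-\bar a(s,z_s)\|=O(\zeta^2(1+s)^2).$$
By Gronwall's inequality, $z_s$ converges in mean to the flow of $\nu^\varepsilon$ at each fixed time. By Lemma A.1(a), the final atom $i^*$ agrees with that of this flow with probability tending to one. By Lemma B.2, it is the ideal atom with probability tending to one as $\varepsilon\to0$.

*Step 2: The vertical quantile.* We have
$$\frac d{ds}G_i(s,y_s)=\frac{\sum_{l\ne i}A_l(g_i\phi_l-g_l\phi_i)}{\sum_lA_lg_l}.$$
Hence, for every measurable $E\subset\mathbb R^2$,
$$\mathbb E\Big[\Big|\frac d{ds}G_i(s,y_s)\Big|\,;\ z_s\in E\Big]\le C\zeta^2(1+s)^2\sum_{l\ne i}\int_EA_l .$$
Put $s_1=\zeta^{-1/4}$, and let $r_*$ be as in (B.1) for $\nu^\varepsilon$. By Lemma A.1(a) with $p=8$, outside an event of probability $O(\zeta^2)$ we have $\|z_s-sa^{i^*}\|\le r_*s$ for all $s\ge s_1$.

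Use the last display with $E=\mathbb R^2$ before time $s_1$. After time $s_1$, take for $E$ the disc of radius $r_*s$ about $sa^i$, on which $\int_EA_l\le Ce^{-cs^2}$. It follows that a limit point $G_\infty$ of $G_{i^*}(s,y_s)$ satisfies
$$\mathbb E|G_\infty-\Gamma(y_0)|=O(\zeta^2s_1^3)=O(\zeta^{5/4}).$$

*Step 3: Counting faults.* If $W^*$ is the final vertical label, then $G_\infty$ lies between the probabilities of $(-\infty,W^*)$ and $(-\infty,W^*]$ under the law of $W_{i^*}$. Let $\mathcal Q$ be the set of values $\Gamma(y)$ at the jumps $y$ of the functions $Q_i$. Its points are $c\zeta$-separated.

Each crossed plane places a distinct point of $\mathcal Q$ between $\Gamma(y_0)$ and $G_\infty$. The event $W^*\ne Q_{i^*}(y_0)$ also places a point there. Distinguishing whether $|G_\infty-\Gamma(y_0)|$ exceeds $\zeta^{9/8}$, we find that the expected number of such points is $O(\zeta^{1/8})$. Together with Step 1, this proves the lemma. ∎

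The *error* of a block is its probability of a faulty chord divided by $\zeta\Gamma'(y_*)$. There are about $1/(\ell\zeta)$ blocks. By Markov's inequality, we can choose arbitrarily small $\varepsilon,\zeta$ such that at least half of the blocks have error below any prescribed number.

## D The limit of a block

Fix $N$ and $\eta$. Consider a sequence of targets, reflow sequences and blocks, indexed by $n$, along which $\varepsilon$, $\zeta$ and the error tend to zero.

In each block, pass to the height $u$ and vertical velocity $v$ of Section C.3, and divide all masses by $\zeta\Gamma'(y_*)$. Rectification commutes with this affine change of coordinates. The source density on $\Omega=\mathbb R^2\times\mathcal U$ tends to $\gamma(z)$, with ratio tending uniformly to one. The block has finitely many labels $b^n\to b$. We keep labels distinct even when their limits coincide.

Fix $s_\infty\ge3$ such that $s_\infty|v-v'|>\ell$ for any two distinct vertical velocities.

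**Lemma D.1.** Along a subsequence, the following limits exist for $1\le k\le2N+3$.

- The conditional probabilities of the labels given the source, under $\pi^{(k)}$, converge weakly to functions $f_b^{(k)}$ with $\sum_bf_b^{(k)}=1$ on $\Omega$. The functions $f^{(1)}_b$ are the indicators of the ideal pattern.
- For $k\le 2N+2$, the joint law of the path on $[0,s_\infty]$ and its final label, in the rectification of $\pi^{(k)}$, converges. In the limit, paths are Lipschitz, and the initial point and final label are described by $f^{(k+1)}$.

Extend $f_b=f_b^{(k)}$ by zero, put $\rho_b(s,h)=(\gamma f_b)(h-sb)$, and call $b$ *present* where $\rho_b>0$. The limit paths have three properties.

**(L1)** The point $h_s$ has density $\rho=\sum_b\rho_b$.

**(L2)** Almost surely, for almost every $s$, the velocity $h_s'$ lies in the convex hull of the labels present. It equals $\sum_b\rho_bb/\rho$ wherever $f_b(h_s-sb)\in\{0,1\}$ for all $b$.

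**(L3)** The final label has the same vertical velocity as the labels present at $h_{s_\infty}$.

*Proof.* Call the region between the boundary planes the *wedge*. A chord is *regular* if it starts in $\Omega$ and has a label of the block. It is *stray* if it enters the wedge without being regular.

A stray chord crosses a boundary plane. By Lemma A.1(b), stray chords have mass $o(1)$ in every round. The same holds for paths that are in the wedge at some but not all times. Discard those paths.

A chord of vertical velocity $v$ spends at most $C/(1+|v|)$ of $[0,s_\infty]$ in the wedge. Let $\rho_b^n$ be the densities of the regular chords, and put $\rho^n=\sum_b\rho^n_b$ and $\mathcal J^n=\sum_b\rho^n_bb^n$. For bounded Lipschitz $\chi\ge0$ and convex Lipschitz $\psi\ge0$, convexity gives
$$\mathbb E\int_0^{s_\infty}\chi(s,h_s)\psi(h_s')\,ds\le\iint\chi\,\rho^n\,\psi(\mathcal J^n/\rho^n)\,dh\,ds+o(1).\tag{D.1}$$

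First take $\chi=1$, and let $\psi$ be the distance of the vertical component from $[-2\Lambda,5\Lambda]$. Then (D.1) shows that a change of mean size $o(1)$ in $W^{1,1}$ makes the paths uniformly Lipschitz. Their laws are therefore tight, which gives the limits and (L1). The left side of (D.1) is lower semicontinuous under this convergence.

Next let $\psi$ be the distance from the convex hull of a set $\mathcal C$ of labels. The right side of (D.1) is asymptotically at most $C\sum_{b\notin\mathcal C}\iint\chi\rho_b$. Since $\chi$ is arbitrary, this proves the first part of (L2).

Now take $\psi=\|\cdot-p\|$ with $p$ rational. For numbers in $[0,1]$,
$$|f^n-f|\le f^n(1-f)+f(1-f^n).$$
Using this inequality, weak convergence and continuity of translations in $L^1$, we bound the right side of (D.1) asymptotically by
$$\iint\chi\Big(\Big\|\sum_b\rho_b(b-p)\Big\|+C\sum_b\big(\gamma f_b(1-f_b)\big)(h-sb)\Big)\,dh\,ds .$$
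Since $\chi$ is arbitrary, we obtain an inequality between measures in $(s,h)$. Restrict it to the set where the last sum vanishes, and let $p$ approach $\sum_b\rho_bb/\rho$. This proves the second part of (L2).

Finally, for consecutive vertical velocities $v<v'$, consider the plane that starts at the midpoint of $\mathcal U$ and has velocity $(v+v')/2$. After time $s_\infty$, only stray chords meet it. Lemma A.1(b) gives (L3). ∎

The same elementary inequality shows that $f^n_b\to1$ strongly, locally in $L^1$, on any set where $f_b=1$. We refer to the limit $f^{(k)}$ as *state $k$*.

## E The limit dynamics

### E.1 Confinement

After time $s_0$, the four groups of labels occupy disjoint horizontal slabs. By (L1) and (L3), a path then stays in one group and ends in it. Planar speeds are at most $D$, and $2Ds_0=\kappa$. Hence the set of planar sources of each group grows by at most $\kappa$ per round.

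**Lemma E.1.** In every state, active labels occur only within $\kappa$ of the rails. Within $3r_0$ of a center, every label is active or belongs to the moat of the cell containing that center.

*Proof.* We first prove a maximum principle. Let $v_\circ\in\{\frac32\Lambda,\frac52\Lambda,\frac72\Lambda\}$, and call a label slow or fast according as $v<v_\circ$ or $v>v_\circ$. Let $O\subsetneq\mathbb R^2$ be open, and suppose that in state $1$ all labels over $O$ are slow. Put
$$\psi(s,z,u)=u+4-sv_\circ-\frac\Lambda{4D}\operatorname{dist}(z,O^c).$$
This function decreases along any velocity in the convex hull of the slow labels. It increases along fast chords.

Suppose that all sources in $\{\psi(0,\cdot)<0\}$ are slow, as holds in state $1$. Then only slow labels are ever present in $\{\psi<0\}$. By (L2), paths starting in this set stay in it. By (L3), they end with slow labels.

By induction, in every state all labels over $\{\operatorname{dist}(z,O^c)>\kappa\}$ are slow. Reflecting $u$ gives the same statement for fast labels. We apply this principle four times.

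1. Take $v_\circ=\frac32\Lambda$ and let $O$ be the exterior of the rails. This proves the first assertion.
2. Take $v_\circ=\frac52\Lambda$ and $O=C_+$. This proves the second assertion for the first two centers.
3. Take $v_\circ=\frac72\Lambda$ and $O=C_-$. This excludes the fourth group near the third center.
4. Take $v_\circ=\frac52\Lambda$ and let $O$ be the exterior of $C_+\cup B\cup J$. The moat labels of $a_+$ then occur only within $\kappa$ of $C_+\cup B\cup J$.

The distance from $C_+$ to $B\cup J$ is at least $3r_0>3\kappa$, and groups spread by at most $\kappa$ per round. So the moat labels of $a_+$ remain within $\kappa$ of $C_+$. This excludes them near the third center. ∎

Consider a path starting within $2r_0$ of a center. Before time $s_0$, it meets only chords starting within $3r_0$ of that center. Afterwards it meets only its own group. All these labels have zero $w$-velocity, so the path stays in its plane $\{w=\text{const}\}$.

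We can therefore work in one good plane, with coordinates $(x,u)$. By Fubini's theorem, this is legitimate for almost every good $w$. Only the active chords and the nearby moat chords of that plane matter, and the moat chords matter only before time $s_0$.

### E.2 Sorting

A *piece* is a bounded open set with null boundary on which one active label has $f_b=1$. Its *beam* is the union of its chords. Two beams *overlap* if their intersection has positive space-time measure.

**Lemma E.2.** Consider finitely many pieces, all but at most one of them rectangles, whose labels $b_0+c_i\iota$ lie on a line with direction $\iota$. Suppose that no other beam overlaps theirs during $[s_1,s_2]$. Then almost every path lying in these beams at time $s_1$ satisfies the following up to time $s_2$:

- it stays in their union;
- it stays on a line parallel to $\iota$ that moves with velocity $b_0$;
- the total mass of these beams behind it on that line is constant.

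*Proof.* Let $\xi$ be the coordinate on such a line, and let $g_i$ be the source density of piece $i$ on it. The mass behind $\xi$ is
$$\mathcal F(s,\xi)=\sum_i\int_{-\infty}^{\xi-c_is}g_i .$$
While the path is in the union of the open beams, (L2) keeps it on the line and gives $\xi'=\sum_ic_ig_i/\sum_ig_i$. Here $g_i$ is evaluated at $\xi-c_is$. Hence $\frac d{ds}\mathcal F=\sum_ig_i(\xi'-c_i)=0$.

Outside the open beams, $\mathcal F$ takes values in a fixed null set. Indeed, each rectangle contributes one of two values, and the primitive of the remaining density maps the complement of its piece to a null set. By (L1), the value of $\mathcal F$ at time $s_1$ almost surely avoids this null set. So the path never leaves the union. ∎

In particular, if a beam overlaps no other beam, its paths are its chords. The same argument applies to the moats before time $s_0$.

Once the beams have passed one another, the conserved mass determines which beam contains the path. The effect is therefore monotone rearrangement on each line. Two pieces in the wrong order, with line masses $\mathfrak m$ and $\mathfrak m'$, exchange labels on mass $\min(\mathfrak m,\mathfrak m')$.

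The resulting sets are again pieces, up to null sets. This is because line integrals over a set with null boundary are continuous at almost every point.

### E.3 The states

Define the *lenses*
$$P_n=\{(x,u):U_n-\theta(x)<u<U_n\},\qquad 0\le n\le N .$$
By (C.1), a point $(x,U_n-\vartheta)$ with $\vartheta>0$ and $\omega_-/\Delta<x<x_M$ belongs to $P_n$ exactly when the left side of (C.1), evaluated at $\vartheta$, is smaller than the right side. Moving in direction $(-1,\Delta)$ or $(0,1)$ decreases the left side and does not decrease the right side. This gives the following property.

**(P)** A ray from $P_n$ in direction $(-1,v)$ with $v\ge\Delta$ stays in $P_n$ until it reaches height $U_n$.

**Lemma E.3.** Near the centers, in almost every good plane, the states are as follows.

- In state $2n+2$, for $0\le n\le N$, the lens $P_n$ carries $\beta_n$.
- In state $2n+3$, for $0\le n<N$, the lens $P_n$ carries $\alpha_{n+1}$.

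In both cases the labels of $M$-cells $1,\dots,n$ have been lowered by $\theta(x)$ in each column. The $J$-cells $0,\dots,n$ and the $I$-cells $1,\dots,n$ have been *used*, as has $I$-cell $n+1$ in state $2n+3$.

A used cell contains a deposit of a second label. This label is $m_0$ in $J$-cell $0$, $\alpha_j$ in $J$-cell $j\ge1$, and $\beta_{j-1}$ in $I$-cell $j$. The two labels in the cell are sorted along their difference. The deposit is at distance at least $r/2$ from the end of the rail towards which it moves. Everything else is as in state $1$.

The only overlapping beams are these:

| State | Overlapping beams |
|---|---|
| $1$ | $M$-cell $0$ and $J$-cell $0$ |
| $2n+2$ | $P_n$ and $I$-cell $n+1$; if $n=N$, also each $M$-tooth and the matching $B$-tooth |
| $2n+3$ | $P_n$ and $M$-cell $n+1$ before time $\frac12$; $P_n$ and $J$-cell $n+1$ after time $\frac12$ |

*Proof.* We first show that a state of the described form has only the listed overlaps. We then compute the next state.

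*Step 1: Moats.* Chords with the same $\sigma$ and different $x$ never meet. A lens or deposit whose $\sigma$ differs from that of its rail needs time at least $r/2>s_0$ to reach the surrounding moat. By then the groups have separated. A moat in another disc is reached later still.

*Step 2: Within one rail.* In $I$, $J$ and $B$, lower cells have smaller vertical velocities, and the two labels in a used cell are sorted. So there are no overlaps.

In $M$, the labels outside the lens have $\sigma=1$ and increase in each column. A lens carrying $\alpha_{n+1}$ is out of order only with cell $n+1$, and it passes that cell by time $3\tau$.

A lens carrying $\beta_n$ is slower than everything above height $U_n$. It is faster, by at least $\Delta$, than all other labels of $M$ below that height. Property (P) excludes an overlap with those.

*Step 3: Between rails.* An overlap requires $\sigma=1$ on the left and $\sigma=0$ on the right. It occurs at a time $s=\bar s+O(r)$, where $\bar s=2$ between $I$ and $B\cup J$, and $\bar s=1$ otherwise. At such times the labels $(0,\pm\Lambda)$ are separated from all others.

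Every other relevant piece has an index $j$, and its height at time $s$ is
$$U_j+sV_j+(\bar sf-g)q_j+O(rq_j).$$
The coefficients are:

- $(f,g)=(0,0)$ for $m_j$ with $j\ne0$, and for all teeth, which have index $N$;
- $(1,0)$ for $m_0$ or $\alpha_j$ in $M$, and $(2,0)$ for $\beta_j$ in $M$;
- $(1,3)$ for $\alpha_j$ in $I$, and $(2,1)$ for $\beta_j$ in $J$.

The increments of $U_j+sV_j$ are $(\tau+4s)q_j$. Indices differing by at least five therefore cannot give equal heights. Otherwise, let $k$ be the left index minus the right index, and divide the height difference by $q_j$. Up to an absolute multiple of $r$, the result is the following integer.

| Left piece | Right piece | Height difference |
|---|---|---|
| $m_j$ ($j\neq 0$) or $M$-tooth | $\beta$ in $J$ | $4k-1$ |
| $m_j$ ($j\neq 0$) or $M$-tooth | $B$-tooth | $4k$ |
| $m_0$ or $\alpha$ in $M$ | $\beta$ in $J$ | $4k$ |
| $m_0$ or $\alpha$ in $M$ | $B$-tooth | $4k+1$ |
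| $\alpha$ in $I$ | $\beta$ in $M$ | $4k-4$ |
| $\alpha$ in $I$ | $\beta$ in $J$ | $8k-4$ |
| $\alpha$ in $I$ | $B$-tooth | $8k-1$ |

For small $r$, an overlap forces this integer to vanish. The third and fifth rows give the listed pairs. The pair $m_0,\beta_0$ is sorted from state $2$ onwards, by Step 4.

The second row leaves only pairs of teeth. The height of a point of $M$-tooth $i$ minus that of a point of $B$-tooth $i'$ is
$$(i-i')(\tau'+10\tau s)+s\theta_*/10+\vartheta .$$
Here $\vartheta\in(0,2\tau')$ before the teeth are lowered, and $\vartheta\in(-2o,2\tau')$ afterwards. The difference can vanish only in the latter case, and only for $i=i'$.

*Step 4: From state $1$ to state $2$.* The relative velocity $m_0-\beta_0$ is $(1,-\Delta)$. The lines $u+\Delta x=\omega$ meet both cells exactly when $\omega\in(\omega_-,\omega_+)$. They cut the upper right corner of $M$-cell $0$ and the lower left corner of $J$-cell $0$.

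By Lemma E.2, a point of $M$-cell $0$ receives $\beta_0$ exactly when the mass preceding it on its line is less than the line mass of $J$-cell $0$. By (C.1), these points form $P_0$. The deposit lies within $2o$ of the left end of $J$.

*Step 5: From state $2n+2$ to state $2n+3$.* The line through a point of $P_n$ in direction $\beta_n-\alpha_{n+1}$ crosses $I$-cell $n+1$ from top to bottom. It does so at horizontal distances in $(1-2\tau,1)$, hence within $r/5$ of $x=-1$.

On this line, the lens has vertical extent at most $2o$, and the cell has vertical extent at least $0.7\tau$. By the choice of $o$, the cell has the larger line mass. Lemma E.2 gives all of $P_n$ the label $\alpha_{n+1}$ and leaves a sorted deposit in the cell.

*Step 6: From state $2n+3$ to state $2n+4$.* Apply Lemma E.2 on $[0,\frac12]$ to $P_n$ and $M$-cell $n+1$, or to all its teeth if $n+1=N$. These labels differ only vertically, and $\gamma$ is constant on columns. The labels of the cell are therefore lowered by $\theta(x)$. The paths starting in $P_{n+1}$ are exactly those lying in the beam of $P_n$ at time $\frac12$.

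Now apply Lemma E.2 on $[\frac12,s_\infty]$ to this beam and $J$-cell $n+1$. As in Step 5, the lines cross the cell completely, within $r/5$ of $x=1$, and the cell has the larger line mass. So all these paths receive $\beta_{n+1}$, and a sorted deposit remains.

In each transition, all other paths starting within $2r_0$ of a center keep their active label or their moat. Between distances $2r_0$ and $3r_0$, Lemma E.1 leaves only the moat. This completes the induction. ∎

Call two pieces with different $\sigma$ a *substantial pair* if, after integration over good $w$, the following hold for a fixed universal $c>0$:

- their beams overlap in volume at least $c$;
- paths of mass at least $c$ have one value of $\sigma$ throughout $[0,\frac12]$ and end with the label of the pair that has the other value.

**Lemma E.4.** Each state $k\le2N+2$ contains a substantial pair. State $2N+2$ contains $H$ substantial pairs with disjoint labels.

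*Proof.* The collision in state $1$ does not depend on $N$ or $\eta$, and it relabels $P_0$. In later states, every chord of the lens spends time at least $\tau/5$ in the beam of the $I$-cell or $J$-cell that it meets. A full lens of paths changes $\sigma$ after time $\frac12$. The volume and mass of a lens do not depend on $n$. This proves the first claim.

In state $2N+2$, consider the columns with $\theta(x)\ge\theta_*$. In them, the label of $M$-tooth $i$ occupies the points at depths between $\theta_*/2$ and $\theta_*$ below the original bottom of that tooth. These points have a fixed positive volume.

Their chords lie in the beam of $B$-tooth $i$ throughout their passage over $B$, which lasts at least $r/2$. On each line through them, the $B$-tooth has mass at least $c$, while the $M$-tooth has mass at most $C$. By Lemma E.2, the exchanged mass is at least a constant multiple of the mass of these points. ∎

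## F Proofs of the main results

**Proof of Theorems 3.1 and 3.2.** We first treat $d=3$.

*Step 1: The contribution of one block.* For a finitely supported target, let $\rho_b(s,\cdot)$ be the density of $Y_s$ on the event $X_1=b$. For any family of disjoint pairs of atoms, Lemma 2.1 gives
$$S\ge\sum_{\{b,b'\}}\|b-b'\|^2\iint\frac{\rho_b\rho_{b'}}{\rho_b+\rho_{b'}}\,dh\,ds .\tag{F.1}$$
This follows by minimizing $\rho_b\|b-p\|^2+\rho_{b'}\|b'-p\|^2$ over $p$ separately for each pair. By the Cauchy–Schwarz inequality, we also have
$$T\ge2\,\mathbb E\,\big|x_{1/2}-x_0-\tfrac12Z_{1,x}\big|^2,\tag{F.2}$$
up to the fixed factor from our change of coordinates. Here $x_s$ and $Z_{1,x}$ are the $x$-components of the path and its final label.

Consider a sequence of blocks as in Appendix D, and a substantial pair in state $k$. The densities of its two pieces converge strongly. The function $(\rho,\rho')\mapsto\rho\rho'/(\rho+\rho')$ is monotone and Lipschitz. So the pair asymptotically contributes at least a universal constant to (F.1), in the normalized units of the block.

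The integrand of (F.2) is bounded and continuous in the path and its final label. So the pair also asymptotically contributes a universal constant to (F.2) for $T^{(k+1)}$.

Arguing by contradiction along such sequences, we obtain a universal $c_1>0$ and a threshold depending on $N$ and $\eta$ with the following property. If $\varepsilon$, $\zeta$ and the error of a block are below the threshold, then in every reflow sequence the block contributes at least $c_1\zeta\Gamma'(y_*)$ to each of $S^{(k)}$ and $T^{(k+1)}$, for all $1\le k\le2N+2$. For $k=2N+2$, it contributes at least $H$ times this amount.

*Step 2: Summing over blocks.* By Lemma C.1, we can choose $\varepsilon$ and $\zeta$ so that at least half of the blocks qualify. Different blocks use disjoint labels in (F.1) and disjoint starting sets in (F.2), so their contributions add. There are about $1/(\ell\zeta)$ blocks, and $\Gamma'(y_*)\ge\Gamma'(1)$. Hence
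$$S^{(k)},\,T^{(k+1)}\ge\frac c\ell\quad(1\le k\le2N+2),\qquad S^{(2N+2)},\,T^{(2N+3)}\ge\frac{cH}\ell .\tag{F.3}$$
Scaling the target into the unit ball changes only the universal constant.

*Step 3: The first flow.* The scaled target has variance bounded below by a universal constant, because of its two vertical tails. Differentiating the posterior mean in $s$ gives
$$\|\mathbb E[X_1\mid Y_s=y]-\mathbb EX_1\|\le s(\|y\|+s).$$
Thus $\mathbb E\|h_s'-Z_1\|^2\ge c$ on a fixed interval of small $s$, and $T^{(1)}\ge c$.

*Step 4: Choice of parameters.* For Theorem 3.1, take $\eta=0$ and $N=K$. Then $\ell\le5K$, and the claim follows from (F.3) and Step 3.

For Theorem 3.2, the cases $K\le3$ follow from Theorem 3.1. For $K\ge4$, take $\eta=\tau/10$ and write $K=2N+2$ or $K=2N+3$. Summing the geometric series gives $U_{N+1}\le11q_N$. Hence $\ell\le15q_N\le30H$, and the second part of (F.3) applies.

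*Step 5: Higher dimensions.* For $d>3$, append zero coordinates to the target. The extra coordinates are constant along all chords and paths. Conditionally on them, any reflow sequence is almost surely a reflow sequence for the three-dimensional target. Its defects are the averages of the conditional defects, so the bounds persist. ∎

**Proof of Corollary 3.3.** The upper bounds follow from (2.1).

For the lower bounds, put $m=\lfloor d/3\rfloor$. Take the product of $m$ copies of a three-dimensional target from Theorem 3.1 or 3.2, append zero coordinates, and scale by $m^{-1/2}$. This target lies in the unit ball.

The product of independent reflow sequences for the factors is a reflow sequence for the product. Both defects are additive over factors and linear in the scale. They are therefore multiplied by $\sqrt m\ge\sqrt{d/5}$.

The statement about $\delta$ follows by taking $K$ of order $\sqrt d/\delta$. ∎
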